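\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\XX}{\mathcal X}
\newcommand{\GG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\s}{\sigma}
\newcommand{\z}{\bar z}

\begin{document}

\title[A short proof of convergence to the canonical equation]
{A short proof of the one-step convergence of individual-based models to the canonical equation of adaptive dynamics}
\author{Claude}
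\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the logistic birth and death model of an asexual population whose size is of order $K$, with mutation probability of order $u_K$ and mutation steps of order $\s_K$. Baar, Bovier and Champagnat proved that it converges to the canonical equation of adaptive dynamics (CEAD) when the limits $K\to\infty$, $u_K\to0$ and $\s_K\to0$ are taken together. We give a short, self-contained proof of their theorem. It does not divide invasions into phases, and it needs no couplings, no branching process approximations and no Lotka--Volterra systems. Instead, Dynkin's formula is applied to a few test functions. The main one is the expected trait of the last survivor when mutations are switched off. The proof covers a larger range of parameters than the original one: it suffices that $1/K\ll\s_K\ll1$ and $e^{-o(K)}\le u_K\ll\s_K/(K\ln K)$.
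\end{abstract}
\maketitle

\section{Introduction}

This paper is about a standard microscopic model of evolution \cite{FM,C,CM}. Each individual carries a real-valued trait, which determines how fast it reproduces, how fast it dies and how it competes with the others. Offspring inherit the trait, apart from occasional small mutations. Dieckmann and Law \cite{DL} argued that a large population of this kind stays concentrated near a single trait, and that this trait moves according to an ordinary differential equation, the canonical equation of adaptive dynamics (CEAD).

The first rigorous derivation took two successive limits. A large population with rare mutations converges to a jump process \cite{C}, and for small steps this jump process converges to the CEAD \cite{CM}. Gupta, Metz and Tran \cite{GMT} later obtained the first of these limits by averaging. Baar, Bovier and Champagnat \cite{BBC} showed that all limits can be taken at once. Their theorem and the structure of its proof are discussed in the recent lecture notes \cite[Chapter 6]{BK}, and we know of no other proof. Champagnat and Hass \cite{CH} derived the CEAD in one step for a model of constant size with frequent mutations and much smaller steps. For the Moran model with weak selection, Udomchatpitak and Schweinsberg \cite{US} proved a Poisson limit for the fixation times. Neither result contains that of \cite{BBC}.

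The difficulty of the joint limit is that a mutant has an advantage of order $\s_K$ only, and that about $1/\s_K$ invasions must be controlled. In \cite{BBC} the total mass is therefore tracked to within a small multiple of $\s_K$. Each invasion is cut into two phases, and the second phase into five steps. These are handled by couplings with branching processes and random walks, and by a stochastic Euler scheme along an invariant manifold. Finally, the population is enclosed between two auxiliary Markov processes.

Our purpose is to show that this construction can be avoided. We work with frequencies rather than with the sizes of subpopulations, and then need the total mass only up to $o(1)$. We do not exclude overlapping invasions, mutants of mutants or the presence of many traits. A single Lyapunov function bounds their combined effect. We also never concatenate invasions, because we follow an observable whose drift is already, up to small errors, the right-hand side of the CEAD.

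Several of the ingredients are classical. Replacing an observable by one that the fast part of the generator annihilates is a standard device in averaging \cite{Ku,Ka}, and the mutation-free dynamics plays the role of the fast part in \cite{GMT} as well. Champagnat and Lambert \cite{CL} studied fixation probabilities in logistic populations as harmonic functions. Lemma \ref{lem:fix} is a version of Haldane's formula \cite{H}. We prove it with Kimura's exponential function \cite{Ki}, used for upper and lower bounds in the manner of Moran \cite{M}. The function $\psi$ in Section \ref{sec:width} is modelled on the equation for the mean absorption time of the Wright--Fisher diffusion \cite[Chapters 4 and 5]{E}. What we add is the bound of Lemma \ref{lem:width}, valid for any number of traits, and the way it is combined with these tools.

Sections \ref{sec:model} and \ref{sec:known} describe the model and recall the theorem of \cite{BBC}. Section \ref{sec:main} states our version of it and explains the plan. The proof is given in Sections \ref{sec:elem}--\ref{sec:conv}. It uses no result from the papers just mentioned.

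\section{The individual-based model}\label{sec:model}

The trait space $\XX$ is a compact interval. The scaling parameters are $K\in\mathbb N$ and $u_K,\s_K\in(0,1]$. A population of $N$ individuals with traits $y_1,\dots,y_N$ is encoded by $\nu=\frac1K\sum_{i=1}^N\delta_{y_i}$. This is an element of the space $\mathcal M(\XX)$ of finite measures on $\XX$, which carries the weak topology. An individual with trait $y$
\begin{enumerate}
\item dies at rate $d_\nu(y)\equiv d(y)+\int c(y,y')\,\nu(dy')$;
\item gives birth at rate $b(y)$. With probability $1-u_Km(y)$ the child has trait $y$. Otherwise it has trait $y+\s_Kh$, where $h$ is drawn from the mutation law $M(y,\cdot)$.
\end{enumerate}
We write the generator of the resulting Markov process $(\nu^K_t)_{t\ge0}$ as $L=L_0+L_1$, where
\begin{align}
L_0F(\nu)&=\sum_{i=1}^N b(y_i)\Big[F\big(\nu+\tfrac{\delta_{y_i}}K\big)-F(\nu)\Big]
+\sum_{i=1}^N d_\nu(y_i)\Big[F\big(\nu-\tfrac{\delta_{y_i}}K\big)-F(\nu)\Big],\\
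L_1F(\nu)&=u_K\sum_{i=1}^N m(y_i)b(y_i)\sum_hM(y_i,h)
\Big[F\big(\nu+\tfrac{\delta_{y_i+\s_Kh}}K\big)-F\big(\nu+\tfrac{\delta_{y_i}}K\big)\Big].\label{eq:L1}
\end{align}
Thus $L_0$ generates the process without mutations, and $L_1$ accounts for the displacement of mutant children. The hypotheses on the coefficients are those of \cite{BBC}.

\begin{assumption}\label{ass1}\hfill
\begin{enumerate}
\item The functions $b,d,m$ on $\XX$ and $c$ on $\XX^2$ are non-negative and of class $C^2$, and $m\le1$.
\item We have $b(x)>d(x)$ and $c(x,x)>0$ for every $x\in\XX$.
\item For some $A\in\mathbb N$, $M$ is a probability kernel from $\XX$ to $\{-A,\dots,A\}$, and $M(x,h)=0$ unless $x+h\in\XX$.
\end{enumerate}
\end{assumption}

By (iii), mutant traits lie in $\XX$. The process does not explode, since $b$ is bounded.

\section{Notation and previous results}\label{sec:known}

We write $a_K\ll a'_K$ if $a_K/a'_K\to0$. The \emph{equilibrium mass}, the \emph{invasion fitness} and the \emph{fitness gradient} are
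\[
\z(x)\equiv\frac{b(x)-d(x)}{c(x,x)},\qquad f(y,x)\equiv b(y)-d(y)-c(y,x)\z(x),\qquad g(x)\equiv\partial_1f(x,x).
\]
The CEAD is the equation
\begin{equation}\label{eq:CEAD}
\frac{dx_t}{dt}=v(x_t),\qquad\text{where}\quad v(x)\equiv\sum_hh\,\big[h\,m(x)\z(x)g(x)\big]_+M(x,h).
\end{equation}
We fix its initial value $x_0\in\XX$. For a signed measure $\mu$, the Kantorovich--Rubinstein norm $\|\mu\|_0$ is the supremum of $\int\varphi\,d\mu$ over all $1$-Lipschitz functions $\varphi:\XX\to[-1,1]$. It metrizes the weak topology of $\mathcal M(\XX)$ \cite[Section 8.3]{B}.

\begin{assumption}\label{ass2}
The gradient $g$ has no zero in $\XX$.
\end{assumption}

Theorem 4.1 of \cite{BBC} asserts, under Assumptions \ref{ass1} and \ref{ass2}, that a monomorphic population started near $\z(x_0)\delta_{x_0}$ converges to $\z(x_t)\delta_{x_t}$ on the time scale $1/(Ku_K\s_K^2)$, provided that for some $\alpha>0$
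\begin{equation}\label{eq:old}
K^{-1/2+\alpha}\ll\s_K\ll1\qquad\text{and}\qquad e^{-K^\alpha}\ll u_K\ll\frac{\s_K^{1+\alpha}}{K\ln K}.
\end{equation}
One further hypothesis is left implicit there. The proof uses that the mutation rates, and hence $v$, are Lipschitz functions of the trait (see Lemma 6.4 and Section 8 of the arXiv version). We need only the following consequence of this.

\begin{assumption}\label{ass3}
The function $v$ is continuous, and on each interval $[0,T]$ equation \eqref{eq:CEAD} has a unique solution starting from $x_0$.
\end{assumption}

\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass1}--\ref{ass3} hold, and suppose that
\begin{equation}\label{eq:new}
\frac1K\ll\s_K\ll1,\qquad\ln\frac1{u_K}\ll K,\qquad u_K\ll\frac{\s_K}{K\ln K}.
\end{equation}
Let $\nu_0^K=(N_0^K/K)\delta_{x_0}$, where $N_0^K/K\to\z(x_0)$ in law. Then, for every $T>0$,
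\begin{equation}\label{eq:goal}
\sup_{0\le t\le T}\big\|\nu^K_{t/(Ku_K\s_K^2)}-\z(x_t)\delta_{x_t}\big\|_0\longrightarrow0\qquad\text{in probability as }K\to\infty,
\end{equation}
where $(x_t)$ solves \eqref{eq:CEAD}. In particular, the rescaled process converges in probability in the Skorokhod space $\mathbb D([0,T],\mathcal M(\XX))$.
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item Condition \eqref{eq:old} forces $\alpha<1/2$ and therefore implies \eqref{eq:new}. So Theorem \ref{thm:main} contains the theorem of \cite{BBC}. The $\mathbb L^p$ bound on $N_0^K/K$ assumed there is not needed.
\item Assumption \ref{ass3} is used only in the final, deterministic step, and it cannot simply be omitted. Indeed, take a model with Lipschitz coefficients and $v(x_0)\neq0$, and replace $M(x,\cdot)$ by $\delta_0$ for all $x$ outside the countable set $\bigcup_K(x_0+\s_K\mathbb Z)$. The processes $\nu^K$ do not change. Their limit is strictly monotone near $t=0$, so it does not solve the new CEAD, whose right-hand side vanishes off a countable set.
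\item As in \cite{BBC}, Assumption \ref{ass2} can be weakened to $g(x_0)\ne0$; see Remark \ref{rem:local}.
\end{enumerate}
\end{remark}

\subsection{The idea and the structure of the proof}

Start from a population $\nu$, switch off mutations, and let $\Phi_1(\nu)$ be the expected trait of the last individual to die. This number lies between the smallest and the largest trait in $\nu$, so it locates the population up to the width $W$ of its support. Moreover $L_0\Phi_1=0$, so only mutations contribute to its drift. We shall find that
\[
L\Phi_1=Ku_K\s_K^2\,\big(v+o(1)\big)+O(Ku_KW).
\]
The first term comes from monomorphic states, where it expresses the fixation probability of a single mutant (Section \ref{sec:fix}). The second is a trivial bound that covers all other states. Its time integral is of order $Ku_K\ln K/\s_K$ (Section \ref{sec:width}), which tends to zero by \eqref{eq:new}. Both estimates follow from one formula for the action of $L_0$ on frequencies. We prove this formula in Section \ref{sec:elem}, together with a rough bound on the total mass. In Section \ref{sec:conv} we check that the martingale part of $\Phi_1$ is small and conclude.

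\section{The process near equilibrium and some elementary properties}\label{sec:elem}

From now on $K$ is large, $T$ is fixed, and the index $K$ is mostly dropped. After reflecting $\XX$ if necessary, we have $g_*\equiv\min g>0$. We write $\P,\E$ for the process with generator $L$, and $\P^0,\E^0$ for the one with generator $L_0$. Set
\[
T_K\equiv\frac T{Ku\s^2}\qquad\text{and}\qquad\epsilon\equiv\frac{Ku\ln K}\s .
\]
By \eqref{eq:new}, every sequence $\eta=\eta_K$ that tends to zero slowly enough satisfies
\begin{equation}\label{eq:eta}
\s+\epsilon\ll\eta^2,\qquad\ln(1/u)\ll\eta^3K,\qquad\P\big[|N_0^K/K-\z(x_0)|>\eta/2\big]\to0.
\end{equation}
We fix such a sequence. Since $u\le1/K\le\s$, the quantity $e^{-\eta^3K/2}$ still tends to zero after multiplication by any fixed powers of $K$, $1/\s$ and $T_K$.

\begin{notation}
A \emph{state} is a measure $\nu=\frac1K\sum_{i=1}^N\delta_{y_i}$ with $N\ge1$ and all $y_i\in\XX\cap(x_0+\s\mathbb Z)$. Its mean trait, its width and its deviation from equilibrium are
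\[
X\equiv\frac1N\sum_iy_i,\qquad W\equiv\max_iy_i-\min_iy_i,\qquad D\equiv\frac NK-\z(X).
\]
Note that either $W=0$ or $W\ge\s$. We write $N_t,X_t,W_t,D_t$ for the values at $\nu_t$, and put
\[
\GG\equiv\{\nu:\ W\le\eta^2,\ |D|\le\eta\},\qquad\tau\equiv\inf\{t\ge0:\nu_t\notin\GG\}.
\]
The letter $C$ denotes positive constants that depend only on the coefficients and on $T$. All terms $O(\cdot)$ and $o(\cdot)$ are uniform over $\nu\in\GG$.
\end{notation}

On $\GG$ we have $K/C\le N\le CK$. The set $\GG$ is finite and can be left from each of its points by a run of deaths, so $\tau$ has finite mean. Hence Dynkin's formula
\[
\E F(\nu_S)=F(\nu_0)+\E\int_0^SLF(\nu_t)\,dt
\]
holds for all $\nu_0\in\GG$, all functions $F$ of the state and all stopping times $S\le\tau$. The same is true with $\E^0$ and $L_0$.

The first lemma says that the total mass stays near equilibrium for a very long time.

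\begin{lemma}\label{lem:mass}
Let $\nu_0\in\GG$ with $|D_0|\le\eta/2$, and let $S\le\tau$ be a stopping time. Then
\[
\P\big[|D_S|>\eta\big]\le2(1+K\,\E S)\,e^{-\eta^3K/2},
\]
and likewise for $\P^0$ and $\E^0$.
\end{lemma}

\begin{proof}
In a state $\nu\in\GG$, the total birth and death rates are
\[
N\big(b(X)+O(\eta^2)\big)\qquad\text{and}\qquad N\big(b(X)+c(X,X)D+O(\eta^2)\big).
\]
A jump moves $X$ by at most $(W+A\s)/(N-1)=O(\eta^2/K)$, and $\z$ is Lipschitz. So $KD$ changes by $1+O(\eta^2)$ at a birth, with or without mutation, and by $-1+O(\eta^2)$ at a death. For $F_\pm\equiv\exp(\pm\eta^2KD)$ this gives
\[
LF_\pm=\eta^2NF_\pm\cdot\big(\mp c(X,X)D+O(\eta^2)\big),
\]
and the same for $L_0$. The right-hand side is negative if $\pm D\ge\eta/2$, and at most $Ke^{\eta^3K/2}$ otherwise. Dynkin's formula yields $\E F_\pm(\nu_S)\le(1+K\,\E S)e^{\eta^3K/2}$. Now apply Markov's inequality.
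\end{proof}

For $\ell\in\XX$, let $P_\ell(\nu)$ be the fraction of individuals whose trait exceeds $\ell$. The next lemma says that $P_\ell$ behaves like a Wright--Fisher diffusion with selection. Only differences of growth rates enter its drift. For this reason an error $o(1)$ in the total mass causes only a \emph{relative} error $o(1)$, however small $\s$ is.

\begin{lemma}\label{lem:freq}
Let $\nu\in\GG$ and $\ell\in\XX$ be such that $p\equiv P_\ell(\nu)\in(0,1)$, and put $q\equiv1-p$. Let $\Delta\ge\s$ be the mean trait of the individuals above $\ell$ minus the mean trait of the others. Then, for each $\phi\in C^2([0,1])$, there is $\tilde p\in[0,1]$ with $|\tilde p-p|\le C/K$ such that
\begin{equation}\label{eq:freq}
L_0(\phi\circ P_\ell)(\nu)=pq\Big[\big(g(X)+o(1)\big)\Delta\,\phi'(p)+\frac{b(X)+o(1)}N\,\phi''(\tilde p)\Big].
\end{equation}
The terms $o(1)$ are uniform in $\ell$ and do not depend on $\phi$.
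\end{lemma}

\begin{proof}
Let $b_+,d_+$ be the averages of $b,d_\nu$ over the individuals above $\ell$, and let $b_-,d_-$ be their averages over the others. The frequency makes four kinds of jumps:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\text{size}&\frac q{N+1}&-\frac p{N+1}&-\frac q{N-1}&\frac p{N-1}\\ \hline
\text{rate}&Npb_+&Nqb_-&Npd_+&Nqd_-
\end{array}
\]
By Taylor's formula and the intermediate value theorem for $\phi''$, the left-hand side of \eqref{eq:freq} equals $a_1\phi'(p)+\frac12a_2\phi''(\tilde p)$ for some $\tilde p\in[0,1]$ with $|\tilde p-p|\le1/(N-1)$, where
\[
a_1=Npq\Big[\frac{b_+-b_-}{N+1}-\frac{d_+-d_-}{N-1}\Big],\qquad
a_2=Npq\Big[\frac{qb_++pb_-}{(N+1)^2}+\frac{qd_++pd_-}{(N-1)^2}\Big].
\]
All four averages are $b(X)+o(1)$, so $a_2=2pq\,(b(X)+o(1))/N$. Next, $a_1/(pq)$ is the average of $\rho(y_i)-\rho(y_j)$ over all pairs with $y_i>\ell\ge y_j$, where $\rho\equiv\frac N{N+1}b-\frac N{N-1}d_\nu$. For $y\in\XX$ with $|y-X|\le\eta^2$,
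\[
\rho'(y)=b'(X)-d'(X)-\partial_1c(X,X)\z(X)+o(1)=g(X)+o(1).
\]
Hence $\rho(y_i)-\rho(y_j)=(g(X)+o(1))(y_i-y_j)$. The differences $y_i-y_j$ are positive and have average $\Delta$, so $a_1=pq\,(g(X)+o(1))\Delta$.
\end{proof}

\section{The width of the population}\label{sec:width}

The following estimate is all we need to know about the interaction of different mutants.

\begin{lemma}\label{lem:width}
Let $\nu_0\in\GG$. Then
\begin{equation}\label{eq:width}
\E^0\int_0^\tau W_t\,dt\le\frac{C\ln K}\s\qquad\text{and}\qquad\E\int_0^{\tau\wedge T_K}W_t\,dt\le\frac{C\ln K}\s.
\end{equation}
\end{lemma}

\begin{proof}
We find a function $\psi$ such that $\psi\circ P_\ell$ has drift at least $1/C$ whenever the level $\ell$ splits the population, and then integrate over $\ell$. Put
\[
w(p)\equiv\frac1{p(1-p)+1/K},\qquad\theta\equiv\kappa K\s,\qquad\kappa\equiv\frac{g_*}3\min_\XX\frac\z b,
\]
and let $\psi$ solve $\psi''+\theta\psi'=Kw$ on $[0,1]$ with $\psi(0)=\psi'(0)=0$. For all $p,\tilde p\in[0,1]$,
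\begin{equation}\label{eq:voc}
\psi'(\tilde p)=e^{\theta(p-\tilde p)}\psi'(p)+K\int_p^{\tilde p}e^{\theta(r-\tilde p)}w(r)\,dr.
\end{equation}
We have $\int_0^1w\le C\ln K$. Using \eqref{eq:voc} with $p=0$, and then the identity $\psi'(1)+\theta\psi(1)=K\int_0^1w$, we obtain
\begin{equation}\label{eq:psi}
0\le\psi'\le CK\ln K,\qquad0\le\psi\le C\s^{-1}\ln K.
\end{equation}

Let $\nu,\ell,p,\tilde p$ be as in Lemma \ref{lem:freq}, with $\phi=\psi$. Since $|\tilde p-p|\le C/K$, we have $w(p)/C\le w\le Cw(p)$ between $p$ and $\tilde p$. As $\theta\ll K$, formula \eqref{eq:voc} gives $\psi'(\tilde p)\le2\psi'(p)+Cw(p)$, and therefore
\[
\psi''(\tilde p)=Kw(\tilde p)-\theta\psi'(\tilde p)\ge Kw(p)/C-2\theta\psi'(p).
\]
We insert this into \eqref{eq:freq} and use $\Delta\ge\s$ and $\psi'\ge0$:
\[
L_0(\psi\circ P_\ell)(\nu)\ge pq\Big[\Big(g(X)-\frac{2\kappa b(X)}{\z(X)}+o(1)\Big)\s\psi'(p)+\frac{w(p)}C\Big].
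\]
The coefficient of $\s\psi'(p)$ is positive by the choice of $\kappa$. Also $pq\,w(p)\ge1/C$, because $pq\ge1/(2N)$. Thus $L_0(\psi\circ P_\ell)(\nu)\ge1/C$ for $\ell\in[\min y_i,\max y_i)$. For any other $\ell$ this drift is zero, since $P_\ell\in\{0,1\}$ cannot change without a mutation. Consequently
\[
V(\nu)\equiv\int_\XX\psi\big(P_\ell(\nu)\big)\,d\ell
\]
satisfies $0\le V\le C\s^{-1}\ln K$ in every state, and $L_0V\ge W/C$ on $\GG$. Dynkin's formula gives the first bound in \eqref{eq:width}.

Displacing a newborn by $\s h$ changes $P_\ell$ by $1/(N+1)$ for $\ell$ in an interval of length at most $A\s$, and leaves the other $P_\ell$ unchanged. By \eqref{eq:psi}, it changes $V$ by at most $C\s\ln K$. Hence $|L_1V|\le CKu\s\ln K$ on $\GG$. Since $T_K\,Ku\s\ln K=T\s^{-1}\ln K$, Dynkin's formula gives the second bound as well.
\end{proof}

\section{The fate of a single mutant}\label{sec:fix}

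Under $\P^0$, the number $n$ of carriers of a given trait increases at rate at most $Cn$ and decreases at rate at least $n^2/(CK)$. It therefore reaches zero almost surely. So the population dies out, and we may define
\[
\xi\equiv\text{the trait of the last individual to die}.
\]

\begin{lemma}\label{lem:fix}
Let $\nu=\frac NK\delta_x\in\GG$, and let $h$ be an integer with $0<|h|\le A$ and $x+\s h\in\XX$. For the process started from $\nu+\frac1K\delta_{x+\s h}$,
\[
\pi\equiv\P^0[\xi=x+\s h]=\s\,\frac{[h]_+\,g(x)}{b(x)}+o(\s).
\]
\end{lemma}

\begin{proof}
The sequence $3\eta$ also satisfies \eqref{eq:eta}. In this proof we use the three preceding lemmas with $3\eta$ in place of $\eta$, and call the corresponding exit time $\tau'$. They apply because $W_0\le A\s\le\eta^2$ and $|D_0|\le\eta+C/K\le3\eta/2$.

Let $\zeta$ be the first time at which only one trait is left, and let $S\equiv\zeta\wedge\tau'$. Before $\zeta$ the width is at least $\s$, so Lemma \ref{lem:width} gives $\E^0S\le C\s^{-2}\ln K$. The width cannot increase, so Lemma \ref{lem:mass} gives
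\[
\P^0[S<\zeta]\le\P^0\big[|D_S|>3\eta\big]=o(\s).
\]
Let $\ell$ be the smaller of the two traits, so that $p_t\equiv P_\ell(\nu_t)$ is the frequency of the larger one. On $\{S=\zeta\}$, the variable $p_S$ is the indicator of the event that $\xi$ is the larger trait.

Suppose that $h<0$. By \eqref{eq:freq} with $\phi(p)=p$, we have $\E^0p_S\ge p_0=1-1/(N+1)$. Hence $\pi\le1/(N+1)+o(\s)=o(\s)$, because $K\s\to\infty$.

Suppose that $h>0$. Fix a positive number $\lambda\neq1$ and take
\[
\phi(p)\equiv1-e^{-\beta p},\qquad\beta\equiv\lambda K\s h\,g(x)\z(x)/b(x).
\]
Then $1\ll\beta\ll K$, so $\phi(1)\to1$ and $\phi''(\tilde p)=-(1+o(1))\beta\phi'(p)$ in \eqref{eq:freq}. Before time $S$ we have $\Delta=\s h$, $X_t=x+o(1)$ and $N_t/K=\z(x)+o(1)$. Thus \eqref{eq:freq} becomes
\[
L_0(\phi\circ P_\ell)=pq\,\phi'(p)\,\s h\,g(x)\big(1-\lambda+o(1)\big).
\]
By Dynkin's formula, $\E^0\phi(p_S)\ge\phi(p_0)$ if $\lambda<1$, and $\E^0\phi(p_S)\le\phi(p_0)$ if $\lambda>1$. Here
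\[
\E^0\phi(p_S)=\phi(1)\,\pi+o(\s)\qquad\text{and}\qquad
\phi(p_0)=\phi\Big(\frac1{N+1}\Big)=\lambda\s\,\frac{h\,g(x)}{b(x)}+o(\s).
\]
Let first $K\to\infty$, and then $\lambda\to1$ from either side.
\end{proof}

\section{Convergence to the CEAD}\label{sec:conv}

\subsection{The drift of the last survivor's trait}

For $k=1,2$ and a state $\nu$, let
\[
\Phi_k(\nu)\equiv\E^0\big[\xi^k\,\big|\,\nu_0=\nu\big].
\]
Since $\xi$ is one of the traits present in $\nu$, we have $|\Phi_1-X|\le W$. Moreover $\Phi_1^2\le\Phi_2$, with equality when $W=0$.

\begin{lemma}\label{lem:drift}
On $\GG$, for $k=1,2$,
\begin{equation}\label{eq:drift}
L\Phi_k=Ku\s^2\big(kX^{k-1}v(X)+o(1)\big)+O(KuW).
\end{equation}
\end{lemma}

\begin{proof}
On $\GG$ we have $N\ge2$, so the Markov property at the first jump gives $L_0\Phi_k=0$. Hence $L\Phi_k=L_1\Phi_k$.

If $W\ge\s$, all traits that occur in \eqref{eq:L1} are within $(A+1)W$ of $X$. So each bracket there is $O(W)$, and $L_1\Phi_k=O(KuW)$. This proves \eqref{eq:drift}, whose first term is then $O(KuW)$ too.

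If $W=0$, then $\nu=\frac NK\delta_X$ with $N=K(\z(X)+o(1))$, and Lemma \ref{lem:fix} gives
\begin{align*}
L_1\Phi_k&=Nu\,m(X)b(X)\sum_hM(X,h)\big((X+\s h)^k-X^k\big)\Big(\s\frac{[h]_+\,g(X)}{b(X)}+o(\s)\Big)\\
&=Ku\s^2\big(kX^{k-1}v(X)+o(1)\big).\qedhere
\end{align*}
\end{proof}

\subsection{The mean trait almost solves the CEAD}

\begin{proposition}\label{prop:approx}
Let $S\equiv\tau\wedge T_K$. For the initial condition of Theorem \ref{thm:main}, we have $\P[\tau\le T_K]\to0$ and
\begin{equation}\label{eq:approx}
\sup_{t\le S}\Big|X_t-x_0-Ku\s^2\int_0^tv(X_s)\,ds\Big|\longrightarrow0\qquad\text{in probability}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:eta} we may condition on $N_0^K$ and assume that $|D_0|\le\eta/2$. The bounds below are uniform over such initial states. Lemma \ref{lem:width} says that
\begin{equation}\label{eq:err}
Ku\,\E\int_0^SW_t\,dt\le C\epsilon.
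\end{equation}

If $\tau\le T_K$, then $|D_S|>\eta$ or $W_S>\eta^2$. By Lemma \ref{lem:mass}, the first event has probability $o(1)$. The second requires a mutation, by time $S$, in a state of width at least $\eta^2-A\s\ge\eta^2/2$. On $\GG$ mutations occur at rate at most $CKu$. So the expected number of such mutations is at most
\[
CKu\,\E\int_0^S\mathbf 1_{\{W_t\ge\eta^2/2\}}\,dt\le C\epsilon/\eta^2=o(1).
\]
This proves the first claim.

For the second, consider the bounded martingale
\[
Z_t\equiv\Phi_1(\nu_{t\wedge S})-x_0-\int_0^{t\wedge S}L\Phi_1(\nu_s)\,ds.
\]
Its predictable quadratic variation grows at rate $L(\Phi_1^2)-2\Phi_1L\Phi_1$ until time $S$. Since $\Phi_1^2\le\Phi_2$, with equality at $\nu_0$, Dynkin's formula shows that $\E\int_0^SL(\Phi_1^2)(\nu_t)\,dt\le\E\int_0^SL\Phi_2(\nu_t)\,dt$. Therefore
\[
\E Z_S^2\le\E\int_0^S\big(L\Phi_2-2\Phi_1L\Phi_1\big)(\nu_t)\,dt
=\E\int_0^S\big(o(Ku\s^2)+O(KuW_t)\big)\,dt=o(1).
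\]
Here the leading terms from \eqref{eq:drift} cancel because $|\Phi_1-X|\le\eta^2$ on $\GG$, and the last step uses $Ku\s^2S\le T$ and \eqref{eq:err}. By Doob's inequality, $\sup_t|Z_t|\to0$ in probability. Finally, by \eqref{eq:drift} with $k=1$, the supremum in \eqref{eq:approx} is at most
\[
\eta^2+A\s+\sup_t|Z_t|+o(1)+CKu\int_0^SW_t\,dt,
\]
and the last term tends to zero in probability by \eqref{eq:err}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a measurable path $\gamma:[0,T]\to\XX$, let
\[
R(\gamma)\equiv\sup_{t\le T}\Big|\gamma_t-x_0-\int_0^tv(\gamma_s)\,ds\Big|.
\]
If $R(\gamma^n)\to0$, then $\gamma^n$ converges uniformly to the solution $(x_t)$ of \eqref{eq:CEAD}. Indeed, the functions $t\mapsto\int_0^tv(\gamma^n_s)\,ds$ are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, every subsequence of $(\gamma^n)$ has a uniformly convergent subsequence, and by Assumption \ref{ass3} its limit is $(x_t)$. So for every $\delta>0$ there is $\delta'>0$ such that $R(\gamma)\le\delta'$ implies $\sup_{t\le T}|\gamma_t-x_t|\le\delta$.

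On the event $\{\tau>T_K\}$, whose probability tends to one, we apply this to $\gamma_t=X_{t/(Ku\s^2)}$. Proposition \ref{prop:approx} shows that $\sup_{t\le T}|X_{t/(Ku\s^2)}-x_t|\to0$ in probability. For $\nu\in\GG$ and $x\in\XX$,
\[
\|\nu-\z(x)\delta_x\|_0\le\Big|\frac NK-\z(x)\Big|+\z(x)\max_i|y_i-x|\le C\big(\eta+|X-x|\big).
\]
This proves \eqref{eq:goal}. The last assertion of the theorem follows because the uniform distance dominates the Skorokhod distance.
\end{proof}

\begin{remark}\label{rem:local}
Suppose that, instead of Assumption \ref{ass2}, we know only that $g(x_0)\neq0$, say $g(x_0)>0$. Since $g$ is Lipschitz and $|v|\le C|g|$, Gronwall's lemma provides $g_*>0$ with $g(x_t)\ge2g_*$ on $[0,T]$. Use this $g_*$, and add the condition $g(X)\ge g_*-\eta$ to the definition of $\GG$. All the lemmas keep their proofs. In that of Lemma \ref{lem:fix}, the new condition, taken with $3\eta$, cannot fail, because $X$ stays within $A\s\ll\eta$ of $x$. We again obtain \eqref{eq:approx}, and the events $|D_S|>\eta$ and $W_S>\eta^2$ again have probability $o(1)$. The compactness argument above, on $[0,Ku\s^2S]$, shows that $X_S-x_{Ku\s^2S}\to0$ in probability. Hence an exit through the new condition also has probability $o(1)$, and \eqref{eq:goal} follows as before.
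\end{remark}

\end{document}
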